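\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\s}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\noindent Analyse fonctionnelle/{\it Functional analysis}
\bigskip

\noindent{\Large\bf Amenable groups and concentration on spheres:\\[1mm]
a proof by counting}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract} --- {\sl We give a short elementary proof of
Pestov's theorem that amenability of a discrete group is equivalent to
Milman's concentration property for the unit spheres of all its
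infinite-dimensional unitary representations. A Cartesian power of a
F\o lner set is mapped into the sphere by summing orthogonal vectors,
and the conclusion is reached by counting in this finite set. Neither
spherical measures nor almost invariant subspaces are needed.}}
\bigskip

\noindent{\large\bf Groupes moyennables et concentration sur les
sph\`eres : une preuve par d\'enombrement}
\medskip

{\small{\bf R\'esum\'e} --- {\it Nous donnons une preuve \'el\'ementaire
du th\'eor\`eme de Pestov qui caract\'erise les groupes discrets
moyennables par la propri\'et\'e de concentration des sph\`eres de leurs
repr\'esentations unitaires de dimension infinie.}}

\subsection*{Version fran\c caise abr\'eg\'ee}
Soit $K$ un ensemble de F\o lner. En dimension infinie, on peut choisir
des vecteurs unitaires $\xi_1,\dots,\xi_n$ tels que les ensembles
$K\xi_i$ soient deux \`a deux orthogonaux. L'application \'equivariante
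$w\mapsto n^{-1/2}\sum_i w_i\xi_i$ envoie alors $K^n$ dans la sph\`ere.
Un calcul de variance montre que, pour tout recouvrement fini, presque
tous les mots de $K^n$ sont envoy\'es pr\`es d'un m\^eme membre de ce
recouvrement. Comme $K^n$ est presque invariant, un nombre fini donn\'e
de translat\'es d'un mot convenable ont tous cette propri\'et\'e.

\section{Introduction}

Concentration of measure can force a group of isometries to fix a point
in a compactification, even when it fixes no point of the space itself.
The unit sphere $\s=\s_\HH$ of a Hilbert space $\HH$ is the basic
example.

Let $\pi$ be a unitary representation of a group $G$ in $\HH$. We write
$gx$ for $\pi(g)x$, and $\OO_\e(A)$ for the set of points of $\s$ at
norm distance less than $\e$ from $A\subseteq\s$. In Milman's terminology
\cite{M}, the set $A$ is {\it essential} if
$\bigcap_{g\in F}g\OO_\e(A)\neq\emptyset$ for all finite $F\subseteq G$
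and all $\e>0$. The pair $(\s,G)$ has the {\it concentration property}
if each cover of $\s$ by finitely many arbitrary subsets has an
essential member. For $\dim\HH=\infty$ the following results are known.

(1) Abelian groups and compact groups of unitaries have this property
(Gromov and Milman \cite{GM,M}).

(2) {\it A discrete group is amenable if and only if it has this property
in every infinite-dimensional unitary representation} (Pestov \cite{P1}).

The proof of (2) in \cite{P1} applies L\'evy's inequality along a chain
of subspheres. It needs an estimate for tubes around spheres of small
codimension, and an induction over the elements of $F$. A second proof,
which also covers locally compact groups and amenable representations,
was given in \cite{P2}. Its tools have recently been reworked by Kahl and
Schneider \cite[\S\S2--3]{KS}. They are Bekka's theorem on almost
invariant finite-rank projections \cite[Th.~6.2]{B}, a lemma making the
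ranks large, a comparison of the spheres belonging to two nearby
projections, and L\'evy's inequality.

The purpose of this Note is to prove (2) with none of these tools
(Th.~\ref{main}). Their place is taken by the Pythagorean theorem and one
variance computation on a finite set. The only result about amenability
that we quote is F\o lner's criterion.

The closest earlier argument is Pestov's proof that the group
$L_0(X,G)$ of measurable maps is extremely amenable when $G$ is amenable
and locally compact \cite[Th.~2.2]{P3}. That result extends a theorem of
Glasner \cite{Gl} and Furstenberg--Weiss, and was extended further in
\cite{PS}. We borrow from its proof the use of powers of F\o lner sets
with the Hamming distance. Carrying concentration from a discrete cube to
a normed space by sums of vectors is also an old device, cf.~\cite{AM}.
What we add is the observation that such a power can be mapped
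equivariantly into the sphere of {\it any} infinite-dimensional
representation, because only finitely many orthogonality relations are
required. Propositions \ref{equiv} and \ref{regular} and the corollaries
are known \cite{M,P1,P2,P3}; their short proofs are included to make the
Note self-contained.

\section{Fixed points and finite pieces of orbits}

Let $\sigma\s$ be the Samuel (maximal uniform) compactification of $\s$.
This is the compact Hausdorff space containing $\s$ densely whose
continuous functions are exactly the extensions of the bounded uniformly
continuous functions on $\s$. We denote a function and its extension by
the same letter. The action of $G$ extends to an action on $\sigma\s$ by
homeomorphisms.

\begin{prop}\label{equiv}
For any unitary representation of $G$, these conditions are equivalent.
\begin{enumerate}
\item[(a)] $(\s,G)$ has the concentration property.
\item[(b)] Given a finite cover $\gamma$ of $\s$, a finite
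$F\subseteq G$ and $\e>0$, there are $A\in\gamma$ and $x\in\s$ with
$Fx\subseteq\OO_\e(A)$.
\item[(c)] $G$ fixes a point of $\sigma\s$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) $\Rightarrow$ (b): apply the definition to $F^{-1}$.

(b) $\Rightarrow$ (a): if each $A\in\gamma$ fails to be essential, as
witnessed by $F_A$ and $\e_A$, then (b) fails for
$F=\bigcup_A F_A^{-1}$ and $\e=\min_A\e_A$.

(b) $\Rightarrow$ (c): take finitely many $f_j\in C(\sigma\s)$, a finite
$F\subseteq G$ containing the identity, and $\delta>0$. Cover $\s$ by
finitely many sets $A$ on which every $f_j$ oscillates by at most
$\delta/3$. For small $\e$, every $f_j$ oscillates by at most $\delta$ on
each $\OO_\e(A)$. So (b) gives an $x$ with $|f_j(gx)-f_j(x)|\le\delta$ for
all $j$ and all $g\in F$. Thus the closed sets
\[
\{p\in\sigma\s: |f(gp)-f(p)|\le\delta\},\qquad
f\in C(\sigma\s),\ g\in G,\ \delta>0,
\]
have the finite intersection property. A point common to all of them is
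fixed.

(c) $\Rightarrow$ (b): let $p$ be fixed, and put
$d_A=\operatorname{dist}(\cdot,A)$ for non-empty $A\in\gamma$. As
$\min_A d_A$ vanishes on $\s$, we have $d_A(p)=0$ for some $A$. The open
set $\{q: d_A(gq)<\e\text{ for all }g\in F\}$ contains $p$, so it
meets $\s$.
\end{proof}

\section{Amenability, Hamming distance, and the concentration property}

A discrete group $G$ is {\it amenable} if there is a left-invariant
finitely additive probability measure on the family of all its subsets.
F\o lner's criterion \cite{F} says that in this case, for every finite
$F\subseteq G$ and $\delta>0$, there is a non-empty finite $K\subseteq G$
with $|gK\setminus K|\le\delta|K|$ for all $g\in F$.

We begin with the easy implication, argued as in \cite{P1,P2}.

\begin{prop}\label{regular}
If $(\s,G)$ has the concentration property for the left regular
representation in $\ell_2(G)$, then $G$ is amenable.
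\end{prop}

\begin{proof}
For $E\subseteq G$, the function $z_E(x)=\sum_{h\in E}|x(h)|^2$ is bounded
and $2$-Lipschitz on $\s$. The relations $z_E\ge0$, $z_G=1$,
$z_{E\sqcup E'}=z_E+z_{E'}$ and $z_{gE}(gx)=z_E(x)$ extend to $\sigma\s$
by continuity. If $p$ is the fixed point given by Prop.~\ref{equiv},
then $E\mapsto z_E(p)$ is a left-invariant finitely additive probability
measure.
\end{proof}

For the other implication we need a weak form of the classical
concentration inequality for products \cite{AGK,MS}. The variance
estimate behind it is standard, cf.~\cite{ES}. For a non-empty finite set
$K$, give $K^n$ the uniform probability measure $\mu$ and the Hamming
distance $d(v,w)=|\{i:v_i\ne w_i\}|$.

\begin{lemma}\label{cube}
Let $B,C\subseteq K^n$ satisfy $d(v,w)\ge r>0$ for all $v\in B$ and
$w\in C$. Then $\mu(B)\mu(C)\le n/r^2$.
\end{lemma}

\begin{proof}
We show by induction that $\Var f\le n$ for every $1$-Lipschitz
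$f\colon K^n\to\mathbb R$, the case $n=0$ being trivial. Let $\bar f$ be
the average of $f$ over the last coordinate. It is a $1$-Lipschitz
function of the first $n-1$ coordinates, $|f-\bar f|\le1$, and $f-\bar f$
is orthogonal to all functions of those coordinates. Hence
\[
\Var f=\Var\bar f+\int(f-\bar f)^2\,d\mu\le(n-1)+1 .
\]
We may assume $B\neq\emptyset$. The function $f=d(\cdot,B)$ is $0$ on $B$
and at least $r$ on $C$, so
\[
2r^2\mu(B)\mu(C)\le\iint(f(v)-f(w))^2\,d\mu(v)\,d\mu(w)=2\Var f\le2n.
\qedhere
\]
\end{proof}

\begin{thm}[Pestov]\label{main}
Amenability of a discrete group $G$ is equivalent to the following
condition: $(\s_\HH,G)$ has the concentration property for each unitary
representation of $G$ in a Hilbert space $\HH$ of infinite dimension.
\end{thm}

\begin{proof}
$\Leftarrow$: a finite group is amenable, and for an infinite group
Prop.~\ref{regular} applies.

$\Rightarrow$: we verify condition (b) of Prop.~\ref{equiv}. Let
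$m=|\gamma|$ and $k=|F|\ge1$. Fix an integer $n>32km/\e^4$, and then a
F\o lner set $K$ with
\begin{equation}\label{folner}
|gK\setminus K|\le\frac{|K|}{2kn}\qquad(g\in F).
\end{equation}

Since $\dim\HH=\infty$, we can choose unit vectors $\xi_1,\dots,\xi_n$
one after another, with $\xi_j$ orthogonal to the finite set
$\bigcup_{i<j}K^{-1}K\xi_i$. By unitarity, the sets
$K\xi_1,\dots,K\xi_n$ are pairwise orthogonal. Define
\[
\Phi\colon G^n\to\HH,\qquad
\Phi(w)=\frac{w_1\xi_1+\dots+w_n\xi_n}{\sqrt n}.
\]
Then $\Phi(gw)=g\Phi(w)$, where $gw=(gw_1,\dots,gw_n)$. For $v,w\in K^n$
the Pythagorean theorem gives $\Phi(w)\in\s$ and
\begin{equation}\label{holder}
\norm{\Phi(v)-\Phi(w)}^2=\frac1n\sum_{i=1}^n\norm{v_i\xi_i-w_i\xi_i}^2
\le\frac{4\,d(v,w)}n .
\end{equation}

Choose $A\in\gamma$ so that $B=\{w\in K^n:\Phi(w)\in A\}$ has measure at
least $1/m$, and put $C=\{w\in K^n:\Phi(w)\notin\OO_\e(A)\}$. By
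\eqref{holder}, Lemma \ref{cube} applies with $r=\e^2n/4$. It gives
\[
\mu(C)\le\frac{16m}{\e^4n}<\frac1{2k}.
\]

Let $g\in F$. By \eqref{folner}, applied in each of the $n$ coordinates,
the proportion of $w\in K^n$ with $gw\notin K^n$ is at most $1/(2k)$.
Since $w\mapsto gw$ is injective, the proportion with $gw\in C$ is less
than $1/(2k)$. Summed over the $k$ elements of $F$, these proportions
total less than $1$. So some $w\in K^n$ has $gw\in K^n\setminus C$ for all
$g\in F$. The point $x=\Phi(w)\in\s$ then satisfies
$gx=\Phi(gw)\in\OO_\e(A)$ for all $g\in F$.
\end{proof}

\begin{remark}
The numbers $n$ and $|K|$ do not depend on the representation, and the
choice of the $\xi_j$ only requires $\dim\HH>(n-1)|K|^2$. So for given
$F$, $\e$ and $m$, the conclusion of (b) holds in every representation
whose dimension exceeds this bound. The argument applies equally to
real Hilbert spaces. We do not reprove here the extensions to locally
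compact groups and to amenable representations found in \cite{P2}.
\end{remark}

\section{Dynamical corollaries}

Theorem \ref{main} and Prop.~\ref{equiv} together give the fixed point
form of the criterion.

\begin{corol}
The amenable discrete groups are exactly those that fix a point of
$\sigma\s_\HH$ whenever they act unitarily on an infinite-dimensional
Hilbert space $\HH$. \qed
\end{corol}

We also recover the negative answer to Milman's question about the full
unitary group $U(\HH)$, published in \cite{P1}. An earlier unpublished
counterexample, due to Leader, is recorded in \cite{P2}.

\begin{corol}
Let $\dim\HH=\infty$. Then $(\s_\HH,U(\HH))$ fails to have the
concentration property. If $U(\HH)$ carries the norm topology, it fixes
no point of the maximal equivariant compactification of $\s_\HH$.
\end{corol}

\begin{proof}
Identify $\HH$ with $\ell_2(G)$, where $G$ is a free group of rank
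$\dim\HH$. This group is not amenable, so by Props.~\ref{equiv} and
\ref{regular} it fixes no point of $\sigma\s$. Hence neither does
$U(\HH)$, which proves the first claim. For $f\in C(\sigma\s)$ the map
$u\mapsto f\circ u$ is continuous for the norm topologies, so $U(\HH)$
acts continuously on $\sigma\s$. The maximal equivariant compactification
therefore maps equivariantly to $\sigma\s$, and it cannot have a fixed
point either.
\end{proof}

\end{document}
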